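\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{claim}{Claim}[section]
\renewcommand{\qedsymbol}{$\sharp$}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\kk}{\Bbbk}
\newcommand{\gon}{\operatorname{gon}}

\begin{document}
\title[Normality, linear series and stable bundles]{The normality index,\\ linear series in any codimension\\ and restriction of stable bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

On a smooth plane curve, a linear series of low degree is cut out by curves of low degree. This is why the gonality of such a curve is one less than its degree. In the same way, a subbundle of high degree in the restriction of a vector bundle comes from a subsheaf on the plane. This is why a stable bundle stays stable on every smooth curve of large degree (\cite{bo}). The usual proofs of both facts rely on the curve being a divisor.

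Paoletti (\cite{pa}) asked what remains of them in higher codimension, and approached the question through the {\it Seshadri constant} $\epsilon(Y)$ of a smooth subvariety $Y\subset X$. This is the supremum of the numbers $\eta$ such that $H-\eta E$ is nef on the blow up of $X$ along $Y$, where $H$ is the hyperplane class and $E$ the exceptional divisor. For a curve $C\subset\PP^3$ of degree $d$ with normal bundle $N_C$ he proved
$$\gon(C)\ge\min\Big\{\frac{\epsilon\deg N_C-d}{4\epsilon},\ \alpha\Big(d-\frac\alpha\epsilon\Big)\Big\},\qquad \alpha=\min\{1,\sqrt d-\epsilon d\},$$
and he expected that $\alpha$ could be replaced by $1$. He also gave a restriction criterion for bundles of rank two on $\PP^3$.

The sharp results on linear series in the literature concern special classes of curves: complete intersections (\cite{cl}, \cite{laz}, \cite{ba}, \cite{hlu}), subcanonical space curves (\cite{ef}), and general projectively normal curves in $\PP^3$ (\cite{hs}). Chiantini and Ciliberto (\cite{cc}) bound the degrees of linear series through Hilbert functions of their divisors.

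We prove here a theorem that applies to every projective variety, of any dimension and codimension, with any singularities and in any characteristic. Let $Y\subset\PP^N$ have positive dimension, Hilbert function $h_Y$ and normalization $\tilde Y$. The {\it normality index} of $Y$ is
$$\lambda(Y)=\max_{k\ge0}\ \frac{h^0(\tilde Y,\OO(k))}{h_Y(k)}.$$
Thus $\lambda=1$ exactly when $Y$ is projectively normal. The condition $\lambda<2$ says that in each degree the forms account for more than half of the sections. By the degree of a rational function we mean the degree of its polar divisor on $\tilde Y$.

\begin{thm}\label{A}
There is a constant $K$, depending only on $N$, with the following property. Let $Y\subset\PP^N$ be a variety of degree $d$ and index $\lambda$, and let $\phi$ be a nonconstant rational function on $Y$ of degree $b$.

\noindent (i) We have $b\ge d/(K\lambda^N)$.

\noindent (ii) If $\lambda<2$, then $\phi$ is a quotient of two forms of degree at most
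$$\frac K{2-\lambda}\cdot\frac bd.$$

\noindent (iii) In general, let $j=\lfloor\lambda\rfloor$. Then $F_0+F_1\phi+\dots+F_j\phi^j=0$ for some forms $F_i$, not all zero on $Y$, of a common degree at most
$$\frac{K\lambda^{N+2}}{j+1-\lambda}\cdot\frac bd.$$
\end{thm}

There is no restriction on the size of $b$. A quotient of forms of degree $k$ has degree at most $kd$, so the factor $b/d$ in (ii) cannot be improved. Neither can the threshold $2$, nor the factor $1/(2-\lambda)$ (Example \ref{ex:sharp}).

\begin{cor}\label{A1}
On a projectively normal variety of degree $d$ in $\PP^N$, every linear series of degree $b$ without fixed components is cut out, residually to a fixed divisor, by hypersurfaces of degree at most $Kb/d$. Every projectively normal curve in $\PP^N$ has gonality at least $d/K$.
\end{cor}

When the Seshadri constant is brought in, one obtains the bound with $\alpha=1$.

\begin{thm}\label{B}
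Let $Y\subset\PP^N$ be smooth of codimension $c\ge1$ and degree $d$, with $\lambda<2$. Suppose that $\epsilon^{c-1}d\ge K/(2-\lambda)$, for a suitable $K$ depending only on $N$. Then every nonconstant rational function on $Y$ has degree at least $d-1/\epsilon^{c-1}$, and those of degree at most $d$ are quotients of linear forms.
\end{thm}

The proof of Theorem \ref{A} uses neither vector bundles nor vanishing theorems. We look at the graph of $\phi$ in $\PP^N\times\PP^1$. Its generic fibre over $\PP^1$ has degree $b$, and is a component of an intersection of hypersurfaces whose degrees have product comparable to $b$. The index allows us to choose these hypersurfaces with small degree in the $\PP^1$ variable. B\'ezout's theorem then bounds $d$ from above, and the bound fails unless one of the equations has low degree and really involves $\phi$.

\bigskip

We turn to vector bundles. The theorems of Mehta and Ramanathan (\cite{mr}) and of Flenner (\cite{fl}) concern general complete intersections. Those of Bogomolov (\cite{bo}), Moriwaki (\cite{mo}) and Langer (\cite{lan}), and their refinements by wall crossing (\cite{ko}, \cite{fe}), need no generality. They concern divisors, however, and by iteration they reach only complete intersections.

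Applied to Pl\"ucker coordinates, Theorem \ref{A} shows that when $\lambda<2$ a destabilizing subsheaf on $Y$ is induced by a subsheaf of bounded degree on the ambient variety (Proposition \ref{ext}). This gives two restriction theorems in arbitrary rank and codimension. We state them here for Picard number one; Section 5 treats all smooth $X$.

Let $X\subset\PP^N$ be smooth of Picard number one. Let $\EE$ be a stable bundle of rank $r\ge2$ on $X$, and let $\tau\ge1$ be an integer such that $\EE(\tau)$ and $\EE^*(\tau)$ are globally generated.

\begin{thm}\label{C}
Let $Y\subset X$ be smooth of codimension $c\ge1$ and degree $d$, with $\lambda<2$. If $\EE|_Y$ is not stable, then
$$\epsilon(Y)^{c-1}d\le\frac{K_X\,r^7\tau^2}{(2-\lambda)^2},$$
where $K_X$ depends only on $X$.
\end{thm}

The exponent of $\tau$ is optimal (Example \ref{ex:tau}). If $\lambda$ is close to $1$, the Seshadri constant can be dispensed with. Let $s(Y)$ be the least degree of a hypersurface that contains $Y$ but not $X$.

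\begin{thm}\label{D}
There is $\kappa$, depending only on $X$, such that the pull-back of $\EE$ to $\tilde Y$ is stable for every subvariety $Y\subset X$ of positive dimension with
$$s(Y)\ge(r\tau)^\kappa\qquad\text{and}\qquad\lambda(Y)\le1+(r\tau)^{-\kappa}.$$
\end{thm}

\begin{cor}
A stable bundle on $\PP^N$ stays stable on every projectively normal subvariety of positive dimension that lies on no hypersurface of low degree.
\end{cor}

Restriction to such a curve is moreover injective, with injective differential, on a whole moduli space (Corollary \ref{mod}).

The constants are effective but large, and we have not computed them. So our results do not recover the theorems on complete intersections in small degrees, and for divisors Langer's bound is much better than Theorem \ref{D}. Theorem \ref{B} gives the bound that Paoletti expected under a hypothesis different from his. His question in its original form is not settled here.

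\section{\bf Preliminaries}

Varieties are integral. We write $A\lesssim B$, or $A=O(B)$, if $|A|\le KB$ for a constant $K$ depending only on $N$. The ground field $\kk$ is algebraically closed. The first three lemmas, however, are stated over an arbitrary field, because we shall need them over $\kk(T)$. We denote by $S$ the homogeneous coordinate ring of $\PP^N$, and by $I_Z$ and $h_Z$ the ideal and the Hilbert function of a variety $Z$. Note that $h_Z$ is nondecreasing.

All the material in this section is known. We include proofs in order to cover imperfect fields.

\begin{lem}\label{growth}
Let $q$ be the Hilbert function of $S/J$, for a homogeneous ideal $J$. Then $q(k')\le(k'/k)^Nq(k)$ for $k'\ge k\ge1$.
\end{lem}

\begin{proof}
Passing to an initial ideal, we may assume that $J$ is monomial. Count the pairs $(\mu,x_i\mu)$ of monomials outside $J$ with $\deg\mu=k$, giving each pair as weight the exponent of $x_i$ in $x_i\mu$. This gives $(k+1)q(k+1)\le(k+1+N)q(k)$. Hence $q(k+1)\le(1+1/k)^Nq(k)$.
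\end{proof}

\begin{defn}
A variety $Z\subset\PP^N$ is {\it isolated in degree $t\ge1$} if it is an irreducible component of the zero set of a family of forms of degree at most $t$.
\end{defn}

The next two bounds are due to Chardin (\cite{ch}) and to Chardin and Philippon (\cite{cp}), respectively.

\begin{lem}\label{hilb}
Let $Z\subset\PP^N$ be a variety of dimension $a\ge0$.

\noindent (i) $h_Z(k)\le\deg Z\cdot\binom{k+a}a$ for $k\ge0$.

\noindent (ii) If $Z$ is isolated in degree $t$, then $h_Z(k)\ge\deg Z\cdot\binom{k-Nt+a}a$ for $k\ge Nt$.

\noindent In the second case we therefore have, for all $k\ge1$,
\begin{equation}\label{asym}
h_Z(k)=\deg Z\cdot\frac{k^a}{a!}\big(1+O(t/k)\big).
\end{equation}
\end{lem}

\begin{proof}
Suppose $a\ge1$. Adjoin indeterminates $u_i$ to the field, and let $Z'$ be the section of $Z$ by $\sum u_ix_i=0$. It is the generic fibre, over the space of the $u_i$, of a vector bundle on $Z$. Hence $Z'$ is integral, has the same degree as $Z$, and its generic point lies over that of $Z$. In particular $Z'$ is isolated in degree $t$ if $Z$ is. We have $h^0(\OO_Z(-1))=0$ and
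$$h^0(\OO_Z(k))-h^0(\OO_Z(k-1))\le h^0(\OO_{Z'}(k)),\qquad h_Z(k)-h_Z(k-1)\ge h_{Z'}(k).$$
By induction on $a$, the first inequality proves (i), even for $h^0(\OO_Z(k))$. The second reduces (ii) to the case $a=0$.

In that case, extend scalars to the algebraic closure, so that $Z$ becomes a finite subscheme of an affine chart. Taking general linear combinations of the equations, we find polynomials $g_1,\dots,g_N$ of degree at most $t$ in the ideal of $Z$ that have each $p\in Z$ as an isolated zero. Let $A_p$ be the local ring at $p$ of the scheme they define. It is enough to show that the polynomials of degree at most $Nt$ span $\prod_{p\in Z}A_p$.

We use the Bezoutian, as in \cite{ss}. Write $g_i(x)-g_i(y)=\sum_jg_{ij}(x,y)(x_j-y_j)$ with $\deg g_{ij}<t$, and let $\Delta=\det(g_{ij})$. Then $(x_j-y_j)\Delta=0$ in $A_p\otimes A_q$ for all $p,q\in Z$. Applying a linear form $\sigma$ on $A_p$ to the variables $x$ of $\Delta$, we get a polynomial $\Delta_\sigma(y)$ of degree at most $Nt$. It is zero in $A_q$ for $q\ne p$, because some $x_j-y_j$ is then a unit of $A_p\otimes A_q$.

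The images of the $\Delta_\sigma$ in $A_p$ form an ideal, since $y_j\Delta=x_j\Delta$ in $A_p\otimes A_p$. Finally, $\Delta(x,p)$ generates the socle of the complete intersection $A_p$ (\cite{bh}, \S2.3), so $\Delta_\sigma(p)\ne0$ for some $\sigma$. Thus this ideal is all of $A_p$.
\end{proof}

\begin{defn}
Let $Y\subset\PP^N$ be a variety of codimension $c$. For $1\le i\le c$, the {\it $i$-th threshold} $t_i$ of $Y$ is the least $k$ such that all the components of the zero set of $(I_Y)_k$ that contain $Y$ have codimension at least $i$. We put $t_0=1$ and $t_{c+1}=\infty$.
\end{defn}

Clearly $t_0\le t_1\le\dots\le t_c$. The last assertion below is the converse to B\'ezout's inequality found in \cite{cp}; see also \cite{wa}.

\begin{lem}\label{thr}
(i) If $0\le i\le c$ and $t_i<t_{i+1}$, there is a variety $Z_i\supset Y$ of codimension $i$, isolated in degree $t_i$, such that $(I_{Z_i})_k=(I_Y)_k$ for all $k<t_{i+1}$.

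\noindent (ii) We have $h_Y(t_i)\gtrsim t_1\cdots t_{i-1}\,t_i^{N-i+1}$ for $1\le i\le c$, and $\deg Y\gtrsim t_1\cdots t_c$.
\end{lem}

\begin{proof}
(i) Take $Z_0=\PP^N$ and $Z_c=Y$. For $0<i<c$, the zero set of $(I_Y)_{t_{i+1}-1}$ has a component $Z_i\supset Y$ of codimension at most $i$. It lies in a component of the zero set of $(I_Y)_{t_i}$. The latter has codimension at least $i$, so the two coincide.

(ii) For $i=1$ we have $h_Y(t_1)\ge h_Y(t_1-1)=\binom{t_1-1+N}N$. Assume the estimate for $i$. If $t_{i+1}\le2Nt_i$, the estimate for $i+1$ follows from $h_Y(t_{i+1})\ge h_Y(t_i)$. Otherwise $Z_i$ is defined, and Lemma \ref{hilb}(i) in degree $t_i$ gives $\deg Z_i\gtrsim t_1\cdots t_i$. For $i=c$ this is the last assertion. For $i<c$, Lemma \ref{hilb}(ii) gives
$$h_Y(t_{i+1})\ge h_{Z_i}(t_{i+1}-1)\gtrsim\deg Z_i\cdot t_{i+1}^{N-i}.\qedhere$$
\end{proof}

On $\PP^N\times\PP^1$, let $H$ and $P$ be the hyperplane classes of the two factors.

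\begin{lem}\label{bez}
Let $0\le i\le N$. Let $W\subset\PP^N\times\PP^1$ be an irreducible component, of codimension $i$, of the intersection of $i$ effective divisors of classes $k_lH+j_lP$ with $k_l\ge1$. Then
$$W\cdot H^{N-i}\cdot P\le k_1\cdots k_i,\qquad W\cdot H^{N+1-i}\le k_1\cdots k_i\sum_l\frac{j_l}{k_l}.$$
\end{lem}

\begin{proof}
There is a chain $\PP^N\times\PP^1=W_0\supsetneq\dots\supsetneq W_i=W$ in which $W_l$ is a component of the intersection of $W_{l-1}$ with the $l$-th divisor. All the classes involved are nef. So the degree of $W$ against a monomial in $H$ and $P$ is at most that of $\prod(k_lH+j_lP)$.
\end{proof}

\section{\bf The normality index}

Let $Y\subset\PP^N$ be a variety of dimension $m\ge1$ and degree $d$. We denote by $R=S/I_Y$ its coordinate ring and by $\nu:\tilde Y\to Y$ its normalization.

\begin{defn}
Set $\tilde h_Y(k)=h^0(\tilde Y,\nu^*\OO(k))$. The normality index of $Y$ is $\lambda(Y)=\max_{k\ge0}\tilde h_Y(k)/h_Y(k)$.
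\end{defn}

The ratios are at least $1$ and tend to $1$, so the maximum exists. Normal arithmetically Cohen--Macaulay varieties have $\lambda=1$. Here are two more families with small index.

\begin{exmp}
Suppose that $Y$ is normal, that $\bigoplus_kH^1(\PP^N,\JJ_Y(k))$ has length $l$, and that $Y$ lies on no hypersurface of degree less than $s$, where $s>2l+1$. Let $f\in H^0(\OO_Y(k))$ with $k<s-2l$. Then $x_0^lf$ and $x_1^lf$ are given by forms $P_0$ and $P_1$. The form $x_1^lP_0-x_0^lP_1$ vanishes on $Y$, hence is zero. So $x_0^l$ divides $P_0$, and $f\in R$. Since $h_Y(k)>k$, we get $\lambda\le1+l/(s-2l)$. In particular, $\lambda\to1$ as $s\to\infty$ for the smooth curves in any fixed liaison class in $\PP^3$.
\end{exmp}

\begin{exmp}\label{ex:zero}
Let $X$ be smooth and projectively normal of dimension $n$, and fix a vector bundle $\mathcal V$ of rank $c<n$ on $X$. Let $Y$ be a normal variety of codimension $c$ in $X$ which is the zero scheme of a section of $\mathcal V(a)$, with $a>0$. The Koszul complex gives
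$$h^j(X,\JJ_{Y/X}(k))\le\sum_{i=1}^ch^{i+j-1}\big(X,\wedge^i\mathcal V^*(k-ia)\big).$$
For $j=0,1$ this vanishes when $a-k$ is large. For $j=1$ it is bounded independently of $a$ and $k$. Hence $s(Y)\to\infty$ and $\lambda(Y)\to1$ as $a\to\infty$, uniformly in the section. The same argument applies to normal complete intersections in $X$ whose smallest degree tends to infinity.
\end{exmp}

Let $\phi$ be a nonconstant rational function on $Y$, of degree $b$, and let $\Gamma\subset\PP^N\times\PP^1$ be the closure of its graph. The normalization of $\Gamma$ maps birationally to $\tilde Y$, and its fibre over $\infty$ pushes forward to the polar divisor of $\phi$. Hence
$$\Gamma\cdot H^m=d,\qquad\Gamma\cdot H^{m-1}\cdot P=b.$$
The generic fibre $D_Y$ of $\Gamma\to\PP^1$ is therefore a variety of dimension $m-1$ and degree $b$ in $\PP^N_{\kk(T)}$. We call its Hilbert function $p_Y$.

A {\it relation} of degree $k$ and height at most $j$ is a polynomial $\sum_{i\le j}F_iT^i$, with $F_i\in S_k$, such that $\sum F_i\phi^i=0$ on $Y$. The relations span the ideal of $D_Y$ over $\kk(T)$. Equivalently, $p_Y(k)$ is the dimension over $\kk(\phi)$ of the span of $R_k$ in the space of rational sections of $\OO_Y(k)$. In that space we put
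$$R_{k,j}=R_k+R_k\phi+\dots+R_k\phi^j.$$
The index enters our estimates through the following lemma.

\begin{lem}\label{key}
For all $k,j\ge0$,
$$h_Y(k)+jp_Y(k)\le\dim_\kk R_{k,j}\le\tilde h_Y(k)+jp_Y(k).$$
\end{lem}

\begin{proof}
Multiplication by $\phi$ maps $R_{k,j}/R_{k,j-1}$ onto $R_{k,j+1}/R_{k,j}$, so the dimensions of these quotients do not increase with $j$. Since $\dim R_{k,j}\ge(j+1)p_Y(k)$ for every $j$, they are all at least $p_Y(k)$. This is the first inequality.

The modules $R_k\,\kk[\phi]$ and $R_k\,\kk[\phi^{-1}]$ glue to a vector bundle $\mathcal W$ of rank $p_Y(k)$ on $\PP^1$. It is globally generated by $R_k$, so it is a sum of line bundles of nonnegative degree. Hence
$$\dim R_{k,j}\le h^0(\mathcal W(j\cdot\infty))=h^0(\mathcal W)+jp_Y(k).$$
Along each prime divisor of $\tilde Y$, either $\phi$ or $\phi^{-1}$ is regular. Therefore the elements of $H^0(\mathcal W)=R_k\,\kk[\phi]\cap R_k\,\kk[\phi^{-1}]$ have no poles on $\tilde Y$, and $h^0(\mathcal W)\le\tilde h_Y(k)$.
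\end{proof}

\bigskip

Next we estimate the fixed part that a pencil of hypersurfaces can acquire on $Y$.

\begin{defn}
Let $F$ and $G$ be forms of degree $e\ge1$. Let $Z$ be a variety of positive dimension on which $G$ is not identically zero, and let $B_Z$ be the largest divisor on $\tilde Z$ along which both forms vanish. We set
$$\rho(Z)=\frac{\deg B_Z}{e\deg Z}\in[0,1].$$
\end{defn}

Thus $F/G$ has degree $(1-\rho(Z))\,e\deg Z$ on $Z$. For the rest of this section $X$ is a variety with $Y\subsetneq X$, and we assume that
$$G\notin I_Y\qquad\text{and}\qquad\rho(X)=0.$$

\begin{prop}\label{sesh}
If $X$ and $Y$ are smooth and $Y$ has codimension $c$ in $X$, then
$$\rho(Y)\le\frac{e\deg X}{\epsilon(Y)^{c-1}d}.$$
\end{prop}

\begin{proof}
The scheme $\Lambda=X\cap\{F=G=0\}$ is Cohen--Macaulay of dimension $m+c-2$ and degree $e^2\deg X$. Write $B_Y=\sum z_WW$, so that $z_W$ is the length of $\OO_{\Lambda,W}/\JJ_Y\OO_{\Lambda,W}$. We must show that $\deg B_Y\le\epsilon^{1-c}\deg\Lambda$. If $c=1$ this is clear, since the $W$ are components of $\Lambda$.

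Let $c\ge2$. The ring $\OO_{\Lambda,W}$ is Cohen--Macaulay, so $z_W$ is at most the Samuel multiplicity $e_W$ of $\JJ_Y\OO_{\Lambda,W}$. The $(m-1)$-dimensional part of the Segre class of $Y\cap\Lambda$ in $\Lambda$ is $\sum e_WW$, and there are no terms of higher dimension (\cite{fu}, \S4.3). The blow up $\tilde\Lambda$ of $\Lambda$ along $Y\cap\Lambda$ lies in the blow up of $X$ along $Y$, where $H-\epsilon E$ is nef. Hence
$$0\le(H-\epsilon E)^{c-1}\cdot H^{m-1}\cdot\tilde\Lambda=\deg\Lambda-\epsilon^{c-1}\sum e_W\deg W.\qedhere$$
\end{proof}

This says little when the equations of $Y$ have very different degrees. The next estimate has no such defect, and it allows singularities.

\begin{prop}\label{base}
Let $X$ be isolated in degree $t\ge e$, and put $\gamma=\frac12(2N+3)^{-N}$. Then
$$\rho(Y)\lesssim\Big(\lambda(Y)-1+\frac t{s(Y)}\Big)^\gamma.$$
\end{prop}

\begin{proof}
Put $\eta=\lambda(Y)-1$ and $s=s(Y)$. We may assume that $\eta\le1$ and $s>t$. Then $\phi=F/G$ is not constant on $Y$. Indeed, otherwise a form $F-cG$ with $c\in\kk$ would vanish on $Y$, hence on $X$, and we would have $\rho(X)=1$.

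Let $q_j$ be the Hilbert function of $R/(F,G)^jR$. For $k\ge je$, the part of degree $k$ of $(F,G)^jR$ is $G^jR_{k-je,j}$, so
\begin{equation}\label{q}
q_j(k)=h_Y(k)-\dim R_{k-je,j}.
\end{equation}
For $k\ge e$ define
$$\Phi(k)=\min_{1\le j\le k/e}\ \frac k{je}\Big(\frac{q_j(k)}{h_Y(k)}+\eta\Big).$$
We have $\eta\le\Phi(k)\le4$; for the upper bound take $j=\lfloor k/e\rfloor$. By Lemma \ref{growth},
\begin{equation}\label{dbl}
\Phi(k')\le(k'/k)^{N+1}\Phi(k)\qquad\text{for }k'\ge k\ge e.
\end{equation}
The first claim says that $\Phi$ measures $\rho(Z)$ in the degrees where $Y$ has the same equations as $Z$.

\begin{claim}\label{c1}
Let $Z\supset Y$ be isolated in degree $u\ge e$, and let $k\ge u$.

\noindent (a) If $I_Z$ and $I_Y$ agree up to degree $k$, then $\Phi(k)\lesssim\rho(Z)+\sqrt{\eta+u/k}$.

\noindent (b) If they agree up to degree $3k$, then $\rho(Z)\lesssim\Phi(k)+u/k$.
\end{claim}

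\begin{proof}
Put $a=\dim Z$, $\rho=\rho(Z)$ and $M=\deg Z\cdot k^a/a!$. The variety $D_Z$ contains $D_Y$ and has degree $(1-\rho)e\deg Z$. It is isolated in degree $u$, by the equations of $Z$ together with $F-TG$. So (\ref{asym}) applies to both $h_Z$ and $p_Z$.

(a) Since $\Phi\le4$, we may assume that $\delta=\sqrt{\eta+u/k}$ is smaller than a constant depending on $N$. In particular we may assume that $\delta\le1/4$ and $h_Z(k)\ge M/2$. Take $j=\lceil\delta k/e\rceil$ and $x=je/k$. As $e/k\le\delta$, we have $\delta\le x\le2\delta$. The number $q_j(k)$ is the same for $Y$ and for $Z$. So (\ref{q}) and the first inequality of Lemma \ref{key}, both applied to $Z$, give
\begin{align*}
q_j(k)&\le h_Z(k)-h_Z(k-je)-jp_Z(k-je)\\
&=M\big(1-(1-x)^a-(1-\rho)ax(1-x)^{a-1}+O(u/k)\big)\\
&\lesssim M(\rho x+x^2+u/k).
\end{align*}
Hence $\Phi(k)\lesssim\rho+x+\delta^2/x\lesssim\rho+\delta$.

(b) Let $j$ attain the minimum defining $\Phi(k)$. Put $v=je$ and $w=\lceil k/v\rceil$, so that $k\le wv\le2k$. Let $l=k+iv$ with $0\le i<w$. By (\ref{q}) and the second inequality of Lemma \ref{key}, both applied to $Y$,
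$$h_Y(l+v)-h_Y(l)\le jp_Y(l)+q_j(l+v)+\eta h_Y(l).$$
By Lemma \ref{growth}, the last two terms add up to at most
$$3^N\big(q_j(k)+\eta h_Y(k)\big)=3^N\frac vk\,\Phi(k)h_Y(k).$$
By Lemma \ref{hilb}(i),
$$jp_Y(l)\le jp_Z(l)\le(1-\rho)\deg Z\cdot\frac{(l+v)^a-l^a}{a!}\big(1+O(1/k)\big).$$
Now sum over $i$, and put $M'=\deg Z\cdot((k+wv)^a-k^a)/a!$. Then $M'\ge M\gtrsim h_Y(k)$. The left hand sides add up to $h_Z(k+wv)-h_Z(k)=M'(1+O(u/k))$. Dividing by $M'$, we obtain $1\le1-\rho+O(\Phi(k)+u/k)$.
\end{proof}

Let $t_0,\dots,t_{c+1}$ be the thresholds of $Y$ in $\PP^N$, where now $c=N-m$, and put $u_i=\max\{t_i,s-1\}$.

\begin{claim}\label{c2}
If $0\le i\le c$ and $k$ is an integer with $u_i\le k\le u_{i+1}$, then $\Phi(k)\lesssim\Phi(u_i)^{1/(2N+3)}$.
\end{claim}

\begin{proof}
This is clear for $k=u_i$, and by (\ref{dbl}) we may then assume $k<u_{i+1}$. In that case $t_i<t_{i+1}=u_{i+1}$. Lemma \ref{thr} gives a variety $Z_i$, isolated in degree $u_i$, whose ideal agrees with $I_Y$ up to degree $k$.

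Let $w\ge1$ be an integer. If $k\ge3wu_i$, apply Claim \ref{c1}(a) in degree $k$ and Claim \ref{c1}(b) in degree $wu_i$, and then use (\ref{dbl}). This gives
$$\Phi(k)\lesssim w^{N+1}\Phi(u_i)+w^{-1/2}+\sqrt\eta.$$
If $k<3wu_i$, the same bound follows from (\ref{dbl}) alone. Recall that $\eta\le\Phi(u_i)\le4$. It remains to take $w=\lceil\Phi(u_i)^{-2/(2N+3)}\rceil$, or to let $w\to\infty$ if $\Phi(u_i)=0$.
\end{proof}

Claim \ref{c1}(a) with $Z=X$ gives $\Phi(u_0)=\Phi(s-1)\lesssim\sqrt{\eta+t/s}$. Using Claim \ref{c2} for each of the $c+1\le N$ intervals, we find $\Phi(k)\lesssim(\eta+t/s)^\gamma$ for all large $k$. The proposition follows from Claim \ref{c1}(b) with $Z=Y$ and $k\to\infty$.
\end{proof}

\section{\bf Gonality and linear series on projective varieties}

We keep the notation $Y$, $m$, $d$, $\lambda$, $\phi$ and $b$, and write $D=D_Y$ and $p=p_Y$. The main step is to place the poles of $\phi$ on a hypersurface of low degree.

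\begin{thm}\label{main}
There is a form $F\notin I_Y$, of degree $k_0$ with
$$1\le k_0\lesssim\lambda^Nb/d,$$
such that $F\phi$ is a regular section of $\OO(k_0)$ on $\tilde Y$.
\end{thm}

\begin{proof}
Let $k_0$ be the least $k$ with $p(k)<h_Y(k)$. It exists because $\dim D<\dim Y$, and it is positive. There is a relation $\sum_{i\le j}F_iT^i$ of degree $k_0$ with $j\ge1$ and $F_j\notin I_Y$. On $Y$ we have
$$F_j\phi=-(F_{j-1}+F_{j-2}\phi^{-1}+\cdots),$$
which is regular along the poles of $\phi$. So we may take $F=F_j$, and it remains to bound $k_0$.

Let $c=N-m+1$ be the codimension of $D$. Let $t_1,\dots,t_c$ be the thresholds of $D$, and put $\pi_i=t_1\cdots t_i$.

\begin{claim}\label{c3}
There are relations $f_1,\dots,f_c$, where $f_i$ has degree $2t_i$ and height at most $j_i$, with the following properties for each $i$.

\noindent (a) Every component of $\{f_1=\dots=f_i=0\}\subset\PP^N_{\kk(T)}$ that contains $D$ has codimension $i$.

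\noindent (b) The number $\sigma_i=\sum_{l\le i}j_l/t_l$ satisfies $\sigma_i\lesssim\lambda^i/k_0$.
\end{claim}

\begin{proof}
Suppose that $f_1,\dots,f_{i-1}$ have been found, and let $Z\supset D$ be a component of their zero set. It has codimension $i-1$, so some $g\in(I_D)_{t_i}$ does not vanish on $Z$. We shall choose $j_i$, independently of $Z$, so that some relation of degree $2t_i$ and height at most $j_i$ does not vanish on $Z$. A general such relation then works for all the finitely many $Z$, and satisfies (a).

If $t_i<k_0$, then $(I_D)_{t_i}$ is spanned by $(I_Y)_{t_i}$. We may take $g\in I_Y$, use the relation $g^2$, and set $j_i=0$.

Suppose that $t_i\ge k_0$. Multiplication by $g$ is injective on the coordinate ring of $Z$, and its image vanishes on $D$. Hence
\begin{equation}\label{gap}
h_Z(2t_i)\ge p(2t_i)+h_Z(t_i)\ge p(2t_i)+p(t_i).
\end{equation}
Choose $h_Z(2t_i)$ monomials $\mu$ of degree $2t_i$ that are linearly independent on $Z$ over $\kk(T)$. Suppose that all relations of degree $2t_i$ and height at most $j$ vanish on $Z$. Then the elements $\mu\phi^l$, for $0\le l\le j$, are linearly independent over $\kk$. By Lemma \ref{key},
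$$(j+1)h_Z(2t_i)\le\lambda h_Y(2t_i)+jp(2t_i),$$
and (\ref{gap}) gives $(j+1)p(t_i)\le\lambda h_Y(2t_i)$. So we can set
$$j_i=\lfloor\lambda h_Y(2t_i)/p(t_i)\rfloor.$$

To prove (b) we bound $h_Y(2t_i)$. The closure $\bar Z$ of $Z$ in $\PP^N\times\PP^1$ has dimension $a=N-i+2$. By Lemma \ref{bez},
$$\bar Z\cdot H^a\lesssim\pi_{i-1}\sigma_{i-1},\qquad\bar Z\cdot H^{a-1}\cdot P\lesssim\pi_{i-1}.$$
The image $W$ of $\bar Z$ in $\PP^N$ contains $Y$. Either $\dim W=a$ and $\deg W\le\bar Z\cdot H^a$, or $\bar Z=W\times\PP^1$ and $\deg W=\bar Z\cdot H^{a-1}\cdot P$. In both cases Lemma \ref{hilb}(i) gives
$$h_Y(2t_i)\le h_W(2t_i)\lesssim\pi_{i-1}t_i^a\,(\sigma_{i-1}+1/t_i).$$
On the other hand, $p(t_i)\gtrsim\pi_{i-1}t_i^{a-1}$ by Lemma \ref{thr}. Therefore
$$j_i/t_i\lesssim\lambda(\sigma_{i-1}+1/t_i)\le\lambda(\sigma_{i-1}+1/k_0),$$
and (b) follows.
\end{proof}

By the Claim, $\Gamma$ is an irreducible component of the intersection of $c$ divisors of classes $2t_iH+j_iP$. Lemma \ref{bez} gives $d\lesssim\pi_c\sigma_c$, while Lemma \ref{thr} gives $\pi_c\lesssim\deg D=b$. Since $c\le N$, we conclude that $d\lesssim\lambda^Nb/k_0$.
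\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (i) follows from $k_0\ge1$, and (ii) is the case $j=1$ of (iii). To prove (iii), let $\psi=F\phi$ be as in Theorem \ref{main}, and put
$$v=jk_0,\qquad L=\Big\lceil\frac{N(j+1)}{j+1-\lambda}\Big\rceil.$$
For $k\ge v$ consider the sum
$$R_k+R_{k-k_0}\psi+\dots+R_{k-jk_0}\psi^j\subset H^0(\tilde Y,\OO(k)).$$
If it is direct, then $\lambda h_Y(k)\ge(j+1)h_Y(k-v)$. Were it direct for all $k=(L+1)v,\dots,2Lv$, we would get
$$\frac{h_Y(2Lv)}{h_Y(Lv)}\ge\Big(\frac{j+1}\lambda\Big)^L\ge\exp\Big(L\,\frac{j+1-\lambda}{j+1}\Big)>2^N,$$
which contradicts Lemma \ref{growth}. So for some $k\le2Lv$ there is an equation $\sum_{i\le j}P_iF^i\phi^i=0$, with $P_i\in R_{k-ik_0}$ not all zero. Finally, $2Lv\lesssim\lambda^2k_0/(j+1-\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{A1}]
Choose two members $D_0$ and $D_\infty$ of the series with no common component, and let $\phi$ have divisor $D_0-D_\infty$. The form $F$ of Theorem \ref{main} vanishes on $D_\infty$. Hence $F\cdot H^0(\OO_Y(D_\infty))\subset H^0(\OO_Y(k_0))=R_{k_0}$, which is the first assertion. The second is Theorem \ref{A}(i).
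\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $b\le d$. By Theorem \ref{A}, $\phi=F/G$ with $G\notin I_Y$, where $F$ and $G$ have degree $e\lesssim1/(2-\lambda)$. After cancelling common factors we have $\rho(\PP^N)=0$. Proposition \ref{sesh} gives
$$b\ge ed-e^2/\epsilon^{c-1}.$$
For a suitable $K$ the hypothesis implies $\epsilon^{c-1}d\ge3e$. Then $b\ge2ed/3$, which forces $e=1$.
\end{proof}

\begin{exmp}\label{ex:sharp}
Assume that the characteristic is not $2$. Let $Q\to\PP^2$ be the projection of a smooth quadric from a point outside it, and let $Y$ be the image of a general curve $\tilde Y\subset Q$ of type $(a,a)$, with $a\ge2$. Then $d=2a$. If $A$ is the Hilbert function of a plane curve of degree $a$, we have
$$\tilde h_Y(k)=A(k)+A(k-1),\qquad h_Y(k)=A(k)+A(k-a).$$
The differences of $A$ do not decrease, so $A(k)-A(k-a)\le a(A(k)-A(k-1))$. It follows that $\lambda\le2-1/a$.

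Let $\phi$ be given by a ruling of $Q$, so that $b/d=1/2$. An equation $F_0+F_1\phi=0$ of degree $k$ gives a section of $\OO_Q(k+1,k)$ vanishing on $\tilde Y$. This section is not zero, because the ruling is not pulled back from $\PP^2$. Hence $k\ge a\ge1/(2-\lambda)$. So Theorem \ref{A}(ii) is optimal up to the value of $K$.
\end{exmp}

Paoletti also asked for a generalization of the results of Ciliberto and Lazarsfeld (\cite{cl}) on the uniqueness of small linear series. Proposition \ref{base} provides one.

\begin{cor}
Fix $N$, $\beta\ge2$ and $0<\delta<1$. Let $Y\subsetneq\PP^N$ have $s(Y)$ sufficiently large and $\lambda(Y)$ sufficiently close to $1$, in terms of these numbers.

\noindent (i) Every nonconstant rational function on $Y$ of degree $b\le\beta d$ is a quotient of forms of a degree $e$ with $(e-\delta)d\le b\le ed$.

\noindent (ii) Every linear series on $\tilde Y$ without fixed components and of degree less than $(2-\delta)d$ is given by a linear projection.
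\end{cor}

\begin{proof}
By Theorem \ref{A} the function is a quotient of coprime forms of degree $e\lesssim\beta$. Proposition \ref{base}, with $X=\PP^N$ and $t=e$, gives $e\rho(Y)\le\delta$. This proves (i).

Let the series in (ii) have basis $1,\phi_1,\dots,\phi_n$. By (i), the $\phi_i$ are quotients $F_i/G_i$ of linear forms, and so are the $\phi_1+\phi_i$ for $i>1$. We may assume that $Y$ lies on no cubic. Then $F_1/G_1+F_i/G_i$ is a quotient of linear forms on $\PP^N$ itself. Hence $G_i$ is proportional to $G_1$.
\end{proof}

\section{\bf Stability of restricted bundles}

Let $X\subset\PP^N$ be smooth of dimension $n$, with any Picard number. Let $Y\subsetneq X$ be a subvariety of dimension $m\ge1$, degree $d$ and index $\lambda$. In this section $K_X$ denotes a constant depending only on $X\subset\PP^N$. We fix a vector bundle $\EE$ of rank $r\ge2$ on $X$, and an integer $\tau\ge1$ such that $\EE(\tau)$ and $\EE^*(\tau)$ are globally generated.

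Stability means slope stability with respect to $H$. We normalize degrees as follows. For a divisor class $L$ on $X$,
$$\deg_XL=\frac{L\cdot H^{n-1}}{\deg X},\qquad\deg_YL=\frac{L\cdot H^{m-1}\cdot Y}d.$$
For a sheaf on $X$ we use its first Chern class, and for a sheaf $\GG$ on $\tilde Y$ we put $\deg_Y\GG=c_1(\GG)\cdot H^{m-1}/d$.

\begin{defn}
We let $\theta(Y)$ be the supremum of $|\deg_YA/\deg_XA-1|$ over all nonzero effective divisors $A$ on $X$.
\end{defn}

Thus $\theta(Y)=0$ if $X$ has Picard number one, or if $Y$ is a complete intersection of hypersurface sections. In Example \ref{ex:zero}, $\theta(Y)\to0$ as $a\to\infty$.

\begin{prop}\label{ext}
Suppose that $\lambda<2$. Let $\GG\subset\nu^*\EE$ be a saturated subsheaf of rank $f$, with $0<f<r$ and $\deg_Y\GG\ge-f\tau$. Then there is a saturated subsheaf $\FF\subset\EE$ which is a subbundle at the generic point of $Y$ and restricts there to $\GG$. Moreover $c_1(\FF)=f\tau H-A$, where $A$ is effective and
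$$\deg_XA\lesssim\frac{r^3\tau}{2-\lambda}.$$
\end{prop}

\begin{proof}
Choose $r$ sections of $\EE^*(\tau)$ giving a map $\iota:\EE\to\OO_X(\tau)^r$ that is an isomorphism at the generic point of $Y$. The divisor $A'$ of $\det\iota$ has class $r\tau H-c_1(\EE)$, so $\deg_XA'\le2r\tau$.

Through $\iota$, and after renumbering, the generic fibre of $\GG$ is the row space of a matrix $(\mathrm{Id}_f\,|\,(\phi_{ij}))$ with $\phi_{ij}\in\kk(Y)$. Its Pl\"ucker coordinates are sections of $(\det\GG)^*(f\tau)$, which has normalized degree at most $2f\tau$. Each $\phi_{ij}$ is, up to sign, a quotient of two of them, and so has degree at most $2f\tau d$. By Theorem \ref{A} it is a quotient of forms of degree $O(r\tau/(2-\lambda))$, with denominator outside $I_Y$.

Clear denominators in each row. We get a matrix of forms whose maximal minors $p_I$ have a common degree $e_0\lesssim r^3\tau/(2-\lambda)$ and do not all vanish on $Y$. Let $\FF$ be the saturated subsheaf of $\EE$ that corresponds under $\iota$ to its row space over $\kk(X)$. It has the required behaviour at the generic point of $Y$.

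Since $\FF$ is saturated, the induced map $\omega:\det\FF\to\wedge^f\EE$ vanishes only in codimension at least two. The components $\omega_I$ of $\wedge^f\iota\circ\omega$ are sections of $(\det\FF)^*(f\tau)$. Let $A$ be the divisor of a nonzero one. We have $\omega_I=gp_I$ for a single rational section $g$ of $\OO_X(A-e_0H)$. By Laplace expansion, the components of $\det\iota\cdot\omega$ are locally combinations of the $\omega_I$. So along every prime divisor of $X$
$$\operatorname{ord}g\le\min_I\operatorname{ord}\omega_I\le\operatorname{ord}\det\iota.$$
Hence $\deg_XA\le e_0+\deg_XA'\le e_0+2r\tau$.
\end{proof}

We shall also use a standard fact, which is proved by Mumford's method of projections.

\begin{lem}\label{cone}
If $A$ is an effective divisor on $X$ and $e\ge A\cdot H^{n-1}$, then $\OO_X(eH-A)$ is globally generated.
\end{lem}

\begin{proof}
Let $x\in X$. A general linear projection $\pi:X\to\PP^n$ is finite and \'etale at $x$, and its fibre through $x$ contains no point of $A$ other than $x$. Then $\pi^*\pi_*A-A$ is an effective divisor of class $(A\cdot H^{n-1})H-A$ that misses $x$.
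\end{proof}

The following statement contains Theorems \ref{C} and \ref{D}.

\begin{thm}\label{res}
Suppose that $\EE$ is stable and that $\nu^*\EE$ is not.

\noindent (i) If $Y$ is smooth of codimension $c$ in $X$ and $\lambda<2$, then
$$\frac{r^7\tau^2}{(2-\lambda)^2\,\epsilon(Y)^{c-1}d}+\frac{r^4\tau}{2-\lambda}\,\theta(Y)\ge\frac1{K_X}.$$

\noindent (ii) For arbitrary $Y$, and a suitable $\kappa$ depending only on $X$,
$$\max\Big\{\lambda-1,\ \frac1{s(Y)},\ \theta(Y)\Big\}>(r\tau)^{-\kappa}.$$
\end{thm}

\begin{proof}
In (ii) we may assume that $\lambda\le3/2$, so $\lambda<2$ in both cases. There is a saturated subsheaf $\GG\subset\nu^*\EE$ of rank $f$, with $0<f<r$, such that
$$\deg_Y\GG\ge\frac fr\deg_Y\EE\ge-f\tau.$$
Take $\FF$, $A$, $A'$ and $\omega$ as in Proposition \ref{ext} and its proof. Choose $t_X\ge1$ such that $X$ is isolated in degree $t_X$ and $S_k\to H^0(\OO_X(k))$ is onto for $k\ge t_X$. Put
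$$e=\max\{t_X,\ A\cdot H^{n-1},\ 2r\tau\}\le\frac{K_Xr^3\tau}{2-\lambda}.$$

\begin{claim}
There are forms $F$ and $G$ of degree $e$, with $G\notin I_Y$ and $\rho(X)=0$, such that
$$\deg_Y\GG\le\deg_Y\FF+e\rho(Y).$$
\end{claim}

\begin{proof}
Let $\mathfrak a\subset\OO_X$ be the ideal of the zero scheme of $\omega$. This scheme has codimension at least two and does not contain $Y$. The sheaf $\mathfrak a(e)$ is a quotient of $(\wedge^f\EE^*)(f\tau)\otimes\OO_X(eH-A)$, so it is globally generated by Lemma \ref{cone}. Let $F$ and $G$ be two general sections. They have no common divisor on $X$, and $G\notin I_Y$.

In codimension one on $\tilde Y$, the sheaf $\det\GG$ is the saturation of the image of $\nu^*\omega$. Hence $c_1(\GG)-\nu^*c_1(\FF)$ is the class of the divisor defined by $\mathfrak a\OO_{\tilde Y}$. That divisor is contained in $B_Y$.
\end{proof}

Consider the class
$$M=rc_1(\FF)-fc_1(\EE)=fA'-rA.$$
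Since $\EE$ is stable and $M\cdot H^{n-1}$ is an integer, $\deg_XM\le-1/\deg X$. By the Claim, $\deg_YM\ge-re\rho(Y)$. Both $\deg_XA$ and $\deg_XA'$ are at most $e$, so $|\deg_YM-\deg_XM|\le2re\,\theta(Y)$. Altogether,
$$\frac1{\deg X}\le re\big(\rho(Y)+2\theta(Y)\big).$$
Proposition \ref{sesh} now gives (i). Proposition \ref{base}, with $t=e$, gives
$$1\le K_Xr^4\tau\Big(\Big(\lambda-1+\frac{r^3\tau}{s(Y)}\Big)^\gamma+\theta(Y)\Big).$$
As $r\tau\ge2$, this implies (ii) for large $\kappa$.
\end{proof}

By Example \ref{ex:zero} we obtain:

\begin{cor}
Let $X$ be smooth and projectively normal, let $\EE$ be stable, and let $\mathcal V$ be a vector bundle of rank $c$, with $0<c<n$. For $a\gg0$, the bundle $\EE$ stays stable on every normal variety of codimension $c$ that is the zero scheme of a section of $\mathcal V(a)$.
\end{cor}

\begin{cor}\label{mod}
Let $X$ be smooth and projectively normal, and let $\mathcal M$ be the moduli space of stable bundles on $X$ with given rank $r\ge2$ and Chern classes. Let $C\subset X$ be a smooth curve for which $\lambda(C)-1$, $1/s(C)$ and $\theta(C)$ are sufficiently small. Then restriction maps $\mathcal M$ to the moduli space of stable bundles on $C$, and this map is injective with injective differential.
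\end{cor}

\begin{proof}
The bundles in $\mathcal M$ form a bounded family (\cite{lan}), so one value of $\tau$ serves for all of them. By Theorem \ref{res} the map is defined.

Let $\mathcal B$ vary in a bounded family of vector bundles. Then $\mathcal B^*$ has a presentation $\OO(-k_2)^{n_2}\to\OO(-k_1)^{n_1}\to\mathcal B^*\to0$ with fixed $0\le k_1\le k_2$. Suppose that $s(C)>k_2$ and $\lambda(C)<1+1/h_X(k_2)$. Then $H^0(\OO_X(k))\to H^0(\OO_C(k))$ is bijective for $0\le k\le k_2$. Dualizing the presentation on $X$ and on $C$, we see that $H^0(\mathcal B)\to H^0(\mathcal B|_C)$ is bijective.

Apply this to $\mathcal B=\EE^*\otimes\EE'$ with $\EE,\EE'\in\mathcal M$. An isomorphism on $C$ lifts to a nonzero map $\EE\to\EE'$, which is an isomorphism by stability. Next let $\EE'$ run through the extensions of $\EE$ by itself. A splitting on $C$ lifts to a splitting on $X$, so the differential is injective.
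\end{proof}

We close with examples showing the limits of Theorem \ref{res}.

\begin{exmp}\label{ex:tau}
Let $Z\subset\PP^2$ be a reduced complete intersection of two curves of degree $\tau\ge2$. Serre's construction gives a stable bundle
$$0\to\OO(-1)\to\EE\to\JJ_Z(1)\to0,$$
and $\EE(\tau)\simeq\EE^*(\tau)$ is globally generated. On a smooth curve $C\supset Z$ of degree $\tau^2$, the bundle $\EE|_C$ contains $\OO_C(Z-H)$, which has degree $0$. So the exponent of $\tau$ in Theorem \ref{C} cannot be lowered.
\end{exmp}

\begin{exmp}
Neither hypothesis of Theorem \ref{D} can be dropped, even for smooth curves of large degree in $\PP^3$. A null correlation bundle has $c_1=0$ and has a section with one zero on each plane. So it is not stable on any smooth plane curve, although such curves have $\lambda=1$.

For the other hypothesis, consider the rational curves $(uA:vA:B_1:B_2)$, where $A$, $B_1$ and $B_2$ are general binary forms in $u,v$ of degrees $d-1$, $d$ and $d$. They are smooth. By interpolation, curves of this family pass through $d+1$ general points, so $s\to\infty$ with $d$. Projection from the line $x_0=x_1=0$ gives a quotient of $T_{\PP^3}(-1)|_C$ of rank $1$ and degree $1$. Hence $T_{\PP^3}|_C$ is unstable for $d\ge4$.
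\end{exmp}

\end{document}
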